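\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[left=2.5cm,top=2.5cm,right=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LARG}{\mathrm{LARG}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title[The Rado property in sequence spaces]
{A short proof of the Rado property in sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a countable dense subset of a normed space, join each pair of its
points at distance less than $1$ independently with probability $p$.
Bonato, Janssen and Quas proved that in each of the sequence spaces $c$ and
$c_0$, a randomly sampled vertex set almost surely leads to one and the same
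graph, and that a graph obtained in this way determines the Banach space. We
give short, self-contained proofs of these theorems under the original
hypotheses. The isomorphisms in $c$ and in $c_0$ come from a single
inequality between integer parts. The recovery of the space uses a
reflection argument in place of the stability theorem for approximate
isometries.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{er} observed that if the edges on a countably
infinite vertex set are decided by independent coin tosses, then the outcome
is almost surely a copy of one fixed graph, now called the Rado graph.
Bonato and Janssen \cite{bj} introduced a geometric version of this
experiment. For a countable dense subset $V$ of a normed space and
$p\in(0,1)$, their \emph{Local Area Random Graph} $\LARG(V,\delta,p)$ is
formed by keeping each pair of points of $V$ at distance less than $\delta$
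as an edge, independently with probability $p$. We scale so that $\delta=1$.
Following \cite{bbglw}, call $V$ \emph{Rado} if two independent samples of
this graph are almost surely isomorphic.

Whether a typical set is Rado depends on the norm. It is so in
$\ell_\infty^d$ \cite{bj}, and, up to isometry, in no other
finite-dimensional space \cite{bbglw}. Negative results for strictly convex
spaces of infinite dimension are given in \cite{bwz,wtl}. The first positive
results in infinite dimensions are due to Bonato, Janssen and Quas
\cite{bjq}. They concern the space $c$ of convergent real sequences and its
subspace $c_0$ of null sequences, both with the supremum norm. In the
statements below, $V$ is the set of terms of a sequence sampled from
$\mu^\N$. The conditions on $\mu$ are recalled in Section~\ref{sec:random}.

\begin{theorem}[\cite{bjq}]\label{thm:one}
There is a graph $GR(c)$ with the following property. If $\mu$ is a
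non-aligned, fully supported measure on $c$, then for $\mu^\N$-almost every
$V$ and every $p\in(0,1)$, we have $\LARG(V,1,p)\cong GR(c)$ almost surely.
\end{theorem}

\begin{theorem}[\cite{bjq}]\label{thm:two}
There is a graph $GR(c_0)$ with the following property. If $\mu$ is a
non-aligned, fully supported measure of product type on $c_0$, then for
$\mu^\N$-almost every $V$ and every $p\in(0,1)$, we have
$\LARG(V,1,p)\cong GR(c_0)$ almost surely.
\end{theorem}

A \emph{local Rado graph} of a space $X$ is a graph to which $\LARG(V,1,p)$
is almost surely isomorphic, for some countable dense $V\subseteq X$ and some
$p\in(0,1)$.

\begin{theorem}[\cite{bjq}]\label{thm:three}
Two real Banach spaces with isomorphic local Rado graphs are linearly
isometric.
\end{theorem}

Our purpose is to give simpler proofs of these theorems. As in \cite{bjq},
Theorems~\ref{thm:one} and~\ref{thm:two} are proved by going back and forth,
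and we use the same almost sure properties of the vertex set. The
simplification lies in the extension step, which is the bulk of the original
argument.

For $c$, the proof in \cite{bjq} tracks the integer parts of the coordinates
and the order of their fractional parts. It builds a target sequence from
this order, proves that the sequence converges, and estimates how far it may
be perturbed. We track only the integer parts of \emph{differences}. The
admissible images of a new vertex then form an interval whose endpoints are
given by a formula, and one inequality shows that the interval is non-empty
(Lemma~\ref{lem:interval}). For $c_0$, the proof in \cite{bjq} translates the
space and constructs two bijections together, one of vertices and one of
coordinates, under seven induction hypotheses. We show that the second
construction is unnecessary. It is enough that at each stage \emph{some}
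permutation of the coordinates reduces us to the same lemma, and the
permutations at different stages need not be related. Lastly,
Theorem~\ref{thm:three} is deduced in \cite{bjq} from a stability theorem of
Dilworth \cite{dilworth}, which we replace by a short induction. No result
of the cited papers is assumed in the proofs of the three theorems.

Several of the ideas have been used before. The closest work is the sequel
\cite{bjq2} on $C[0,1]$, whose ``crossing data'' record integer parts of
differences up to a reparametrization of $[0,1]$ that is chosen anew at each
step. Our invariant is a discrete counterpart of this, although the extension
step in \cite{bjq2} again uses a target function, there obtained by
interpolation. Placing a new value between a maximum and a minimum is the
device familiar from the Hahn--Banach theorem and from McShane's extension
theorem \cite{mcshane}. The sources of the reflection argument are given in
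Section~\ref{sec:noniso}.

All normed spaces in this paper are real, separable and non-zero. We write
$B_r(x)$ for the open ball of radius $r$ about $x$, and $B(x)=B_1(x)$.
Adjacency is denoted by $\sim$ and graph distance by $d_G$. The set of
\emph{coordinates} is $I=\N$ for $c_0$ and $I=\N\cup\{\infty\}$ for $c$,
where $x_\infty=\lim_i x_i$. With this convention the supremum defining the
norm is attained in both spaces:
\begin{equation}\label{eq:max}
\|x\|=\max_{i\in I}|x_i|.
\end{equation}

\section{Geometric existential closure}\label{sec:gec}

Let $G$ be a graph on a countable subset $V$ of a normed space $X$. We call
$G$ a \emph{geometric $1$-graph in $X$} if adjacent vertices are at distance
less than $1$ and the following holds.
\begin{itemize}
\item[(E)] Let $S\subseteq A\subseteq V$ be finite, and let $U\subseteq X$ be
a non-empty open set with $U\subseteq B(s)$ for all $s\in S$. Then
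$U\setminus A$ contains a vertex whose set of neighbours in $A$ is $S$.
\end{itemize}
Taking $A=\emptyset$ shows that $V$ is dense. Condition (E) combines density
with the geometric existential closure of \cite{bj}, and is phrased with open
sets in the manner of \cite{bjq2}. We include the standard proof that it
holds almost surely.

\begin{lemma}[\cite{bj}]\label{lem:gec}
If $V$ is countable and dense in $X$ and $0<p<1$, then $\LARG(V,1,p)$ is
almost surely a geometric $1$-graph in $X$.
\end{lemma}

\begin{proof}
It suffices to check (E) for $U$ in a countable base. There are then
countably many triples $(S,A,U)$, so we may fix one. Each of the infinitely
many vertices in $U\setminus A$ has the required neighbours with probability
at least $p^{|S|}(1-p)^{|A\setminus S|}$. These events concern disjoint sets
of pairs and so are independent. Hence one of them occurs almost surely.
\end{proof}

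A \emph{partial isomorphism} from $G$ to $H$ is an isomorphism between
non-empty finite induced subgraphs. We use the back-and-forth method in its
usual form. Suppose that some partial isomorphisms, at least one, are
designated as \emph{good}. Suppose also that every good map has a good
extension with any prescribed vertex of $G$ in its domain (\emph{forth}), and
one with any prescribed vertex of $H$ in its range (\emph{back}). If $G$ and
$H$ are countable, then alternating these steps along enumerations of their
vertices gives a chain of maps whose union is an isomorphism.

\section{Random dense sets in $c$ and $c_0$}\label{sec:random}

Let $\mu$ be a Borel probability measure on $c$ or $c_0$. It is \emph{fully
supported} if every non-empty open set has positive measure, and
\emph{non-aligned} if $\mu\{x:x_i=t\}=0$ for all $i\in I$ and $t\in\R$. A
measure on $c_0$ is of \emph{product type} if it makes the coordinates
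independent.

We use two properties of a vertex set $V$, both adapted from \cite{bjq}. The
set is \emph{integer distance free} (\emph{i.d.f.}) if $x_i-y_i\notin\Z$ for
all distinct $x,y\in V$ and all $i\in I$. In that case each coordinate $i$
orders $V$ linearly, by the value of $x_i$. An i.d.f.\ set $V\subseteq c_0$
has the \emph{independent order property} (\emph{i.o.p.}) if every linear
order on every finite subset of $V$ is induced by infinitely many
coordinates.

\begin{lemma}\label{lem:random}
If $\mu$ is a non-aligned, fully supported measure on $c$ or $c_0$, then
$\mu^\N$-almost every $V$ is dense and i.d.f. If moreover $\mu$ is a measure
of product type on $c_0$, then $\mu^\N$-almost every $V$ has the i.o.p.
\end{lemma}

The appendix gives the routine proof, together with examples of such
measures.

\section{Proof of Theorem~\ref{thm:one}: the space $c$}\label{sec:c}

Let $X$ be $c$ or $c_0$, let $A\subseteq X$, and let $f\colon A\to X$. We
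write $a'=f(a)$. For coordinates $i,j\in I$, we say that $f$ \emph{matches
$i$ with $j$} if
\[
\floor{a_i-b_i}=\floor{a'_j-b'_j}\qquad\text{for all }a,b\in A.
\]
The next lemma, which serves for both spaces, tells us where a new point may
be sent.

\begin{lemma}\label{lem:interval}
Let $A$ be finite and non-empty, and let $x\in X\setminus A$ be such that
$A\cup\{x\}$ is i.d.f. Suppose that $f$ matches $i$ with itself, and put
\[
\ell_i=\max_{a\in A}\big(a'_i+\floor{x_i-a_i}\big),\qquad
u_i=\min_{a\in A}\big(a'_i+\ceil{x_i-a_i}\big).
\]
Then $\ell_i<u_i$, and for every $z\in X$ with $\ell_i<z_i<u_i$,
\begin{enumerate}
\item[(a)] the extension of $f$ by $x\mapsto z$ matches $i$ with itself;
\item[(b)] $|z_i-a'_i|<1$ whenever $a\in A$ and $\|x-a\|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,b\in A$. Since $x_i-b_i\notin\Z$, we have
\[
a_i-b_i=(x_i-b_i)-(x_i-a_i)<\ceil{x_i-b_i}-\floor{x_i-a_i}.
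\]
The right side is an integer, so it also exceeds $a'_i-b'_i$, which has the
same integer part as $a_i-b_i$. Thus
$a'_i+\floor{x_i-a_i}<b'_i+\ceil{x_i-b_i}$, and so $\ell_i<u_i$.

If $\ell_i<z_i<u_i$, then for each $a\in A$ the numbers $z_i-a'_i$ and
$x_i-a_i$ lie strictly between the same two consecutive integers. So do their
negatives, and (a) and (b) follow.
\end{proof}

\begin{theorem}\label{thm:c}
Let $G$ and $H$ be geometric $1$-graphs in $c$ whose vertex sets are i.d.f.
Then $G\cong H$.
\end{theorem}

\begin{proof}
Call a partial isomorphism good if it matches every $i\in I$ with itself. A
map from one vertex to one vertex is good, and so is the inverse of a good
map. By symmetry, we need only go forth.

Let $f$ be good with domain $A$, let $x\notin A$ be a vertex of $G$, and take
$\ell_i<u_i$ from Lemma~\ref{lem:interval}. For $a\in A$ we have
$x_\infty-a_\infty\notin\Z$, so $\floor{x_i-a_i}$ and $\ceil{x_i-a_i}$
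eventually equal their values at $i=\infty$. Hence $\ell=(\ell_i)$ and
$u=(u_i)$ lie in $c$, with limits $\ell_\infty$ and $u_\infty$. The set
\[
U=\{z\in c:\ell_i<z_i<u_i\text{ for all }i\in I\}
\]
therefore contains $(\ell+u)/2$. It is open, since for $z\in U$ the sequences
$z-\ell$ and $u-z$ have positive terms and positive limits, and so are
bounded away from $0$.

Let $S=\{a':a\in A,\ a\sim x\}$. By (b) and \eqref{eq:max}, $U\subseteq B(s)$
for all $s\in S$. By (E), $H$ has a vertex $z\in U\setminus f(A)$ whose set
of neighbours in $f(A)$ is $S$. The extension of $f$ by $x\mapsto z$ is a
partial isomorphism, and it is good by (a).
\end{proof}

Let $GR(c)$ be the common isomorphism type of the graphs in
Theorem~\ref{thm:c}. Lemmas~\ref{lem:gec} and~\ref{lem:random} now give
Theorem~\ref{thm:one}.

\section{Proof of Theorem~\ref{thm:two}: the space $c_0$}\label{sec:c0}

In $c_0$ the lengths $u_i-\ell_i$ may tend to $0$, so we confine $z_i$ to
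$(\ell_i,u_i)$ for finitely many $i$ only. In the remaining coordinates all
the points concerned are small. There the integer parts of differences record
nothing more than a linear order, and the i.o.p.\ supplies every order
infinitely often.

\begin{theorem}\label{thm:c0}
Let $G$ and $H$ be geometric $1$-graphs in $c_0$ whose vertex sets are
i.d.f.\ and have the i.o.p. Then $G\cong H$.
\end{theorem}

With $GR(c_0)$ defined as this common isomorphism type,
Theorem~\ref{thm:two} follows by Lemmas~\ref{lem:gec} and~\ref{lem:random}.

\begin{proof}[Proof of Theorem~\ref{thm:c0}]
Now call a partial isomorphism good if, for some permutation $\sigma$ of
$\N$, it matches every $i$ with $\sigma(i)$. Again, one-point maps and
inverses of good maps are good, and we need only go forth.

Let $f$ be good with domain $A$, and let $x\notin A$ be a vertex of $G$.
Applying a permutation of the coordinates to all the vertices of $H$ affects
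neither the hypotheses nor which maps are good. For this step we may
therefore assume that $f$ matches every $i$ with itself. Take $\ell_i<u_i$
from Lemma~\ref{lem:interval}, and choose $N$ such that
$|x_i|,|a_i|,|a'_i|<\frac12$ for all $i>N$ and $a\in A$. The set
\[
U=\Big\{z\in c_0:\ \ell_i<z_i<u_i\text{ for }i\le N,\quad
\sup_{i>N}|z_i|<\tfrac12\Big\}
\]
is open and non-empty. Let $S=\{a':a\in A,\ a\sim x\}$. If $z\in U$ and
$s\in S$, then $|z_i-s_i|<1$ for $i\le N$ by (b), and for $i>N$ by the choice
of $N$. So $U\subseteq B(s)$ by \eqref{eq:max}. As before, (E) provides a
vertex $z\in U\setminus f(A)$ of $H$ such that the extension $g$ of $f$ by
$x\mapsto z$ is a partial isomorphism. By (a), $g$ matches each $i\le N$ with
itself.

Beyond $N$, all coordinate differences within $A\cup\{x\}$, and within its
image, lie in $(-1,1)$. Their integer parts are thus determined by their
signs. Hence $g$ matches $i>N$ with $j>N$ whenever $i$ orders $A\cup\{x\}$ in
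the same way as $j$ orders the corresponding images. By the i.o.p., each
linear order arises from infinitely many $i>N$ and from infinitely many
$j>N$. Pair off these two infinite sets, separately for each order. Together
with the identity on $\{1,\dots,N\}$, this gives a permutation of $\N$
showing that $g$ is good.
\end{proof}

\section{Non-isomorphism of local Rado graphs}\label{sec:noniso}

An isomorphism of geometric $1$-graphs preserves distances up to a bounded
error, and we shall remove the error by rescaling, as Hyers and Ulam did
\cite{hu}. To make the rescaled maps converge, we adapt Nica's proof
\cite{nica} of the Mazur--Ulam theorem, which builds on reflection arguments
of Vogt \cite{vogt} and V\"ais\"al\"a \cite{vaisala}. Reflections were
already applied to approximate isometries by Gevirtz \cite{gevirtz}. The
stability theorems of \cite{dilworth,gevirtz} say more than we need, and the
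crude estimate below suffices.

An \emph{$\epsilon$-correspondence} between normed spaces $X$ and $Y$ is a
set $R\subseteq X\times Y$ that projects onto both factors and satisfies
\[
\big|\,\|x-\tilde x\|-\|y-\tilde y\|\,\big|\le\epsilon
\qquad\text{for all }(x,y),(\tilde x,\tilde y)\in R.
\]

\begin{lemma}\label{lem:mid}
If an $\epsilon$-correspondence $R$ contains $(a,a')$, $(b,b')$ and $(m,m')$,
where $a+b=2m$, then for every integer $n\ge0$,
\[
\|a'+b'-2m'\|\le 2^{-n}\|a-b\|+(n+2)\epsilon.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, for all spaces, all $\epsilon$ and all $R$ at once.
The case $n=0$ holds because $\|a'-m'\|+\|b'-m'\|\le\|a-b\|+2\epsilon$.

The reflection $\rho(y)=a'+b'-y$ is an isometry of $Y$ onto itself, so
\[
R^*=\{(x,x^*):(x,y)\in R\text{ and }(x^*,\rho(y))\in R\text{ for some }y\}
\]
is a $2\epsilon$-correspondence between $X$ and itself. Choose $m^*$ with
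$(m^*,\rho(m'))\in R$. Then $R^*$ contains $(a,b)$, $(b,a)$ and $(m,m^*)$,
and the case $n$ gives
\[
2\|m-m^*\|=\|b+a-2m^*\|\le 2^{-n}\|a-b\|+2(n+2)\epsilon.
\]
Since $\|a'+b'-2m'\|=\|\rho(m')-m'\|\le\|m^*-m\|+\epsilon$, the case $n+1$
follows.
\end{proof}

By Lemma~\ref{lem:gec}, the following statement contains
Theorem~\ref{thm:three}.

\begin{theorem}
Let $G$ and $H$ be geometric $1$-graphs in Banach spaces $X$ and $Y$. If
$G\cong H$, then there is a linear isometry of $X$ onto $Y$.
\end{theorem}

\begin{proof}
As in \cite{bj}, we first compare the two notions of distance. Let $v,w$ be
vertices with $\|v-w\|<k$, where $k\ge2$ is an integer. By (E), the non-empty
open set $B(v)\cap B_{k-1}(w)$ contains a neighbour of $v$, and if $k=2$ it
contains a common neighbour of $v$ and $w$. So $d_G(v,w)\le k$ by induction.
As edges have length less than $1$, we obtain
\[
\|v-w\|\le d_G(v,w)\le\|v-w\|+2
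\]
for all vertices $v,w$, and likewise in $H$. An isomorphism
$\varphi\colon G\to H$ therefore changes norm distances by at most $2$. Since
the vertex sets are dense, $R=\bigcup_v B(v)\times B(\varphi(v))$ is a
$6$-correspondence. After a translation of $Y$, we may assume that
$(0,0)\in R$.

Choose $T\colon X\to Y$ with $T(0)=0$ and $(x,T(x))\in R$ for all $x$.
Lemma~\ref{lem:mid}, with $a=0$ and $m=2^nx$, gives
\[
\big\|2^{-n-1}T(2^{n+1}x)-2^{-n}T(2^nx)\big\|
\le 2^{-n-1}\big(2\|x\|+6(n+2)\big).
\]
The right side is summable, so $\Phi(x)=\lim_n2^{-n}T(2^nx)$ exists. The
error $6$ disappears in the limit, so $\Phi$ is an isometry.

In the same way, a map $T'\colon Y\to X$ with $T'(0)=0$ and $(T'(y),y)\in R$
for all $y$ yields a limit $\Psi$. Comparing the pairs $(2^nx,T(2^nx))$ and
$(T'(2^ny),2^ny)$ of $R$, dividing by $2^n$ and letting $n\to\infty$, we get
$\|x-\Psi(y)\|=\|\Phi(x)-y\|$. Taking $x=\Psi(y)$ shows that $\Phi$ is onto.
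Its graph is thus a $0$-correspondence, and Lemma~\ref{lem:mid} with
$n\to\infty$ shows that $\Phi$ preserves midpoints. Being continuous and
fixing $0$, it is linear.
\end{proof}

\begin{corollary}[\cite{bjq}]
No two of the spaces $c$, $c_0$ and $\ell_\infty^d$, $d\in\N$, have
isomorphic local Rado graphs.
\end{corollary}

\begin{proof}
Dimension distinguishes all pairs except $c$ and $c_0$. The sequence
$(1,1,\dots)$ is an extreme point of the closed unit ball of $c$. The closed
unit ball of $c_0$ has no extreme point, since each of its elements has a
coordinate in $(-1,1)$, which can be moved in both directions.
\end{proof}

We close by noting that Section~\ref{sec:c} applies to $C(K)$ for any
non-empty countable compact metric space $K$, with $I=K$. Indeed, the floor
and ceiling of a continuous function with no integer value are continuous, so
$\ell,u\in C(K)$. Compactness gives \eqref{eq:max} and the openness of $U$,
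and the first part of Lemma~\ref{lem:random} uses only separability and the
countability of $I$. Thus Theorem~\ref{thm:one} holds in all these spaces,
finite $K$ being the case $\ell_\infty^d$ of \cite{bj}.

\section{Appendix}

We supply the probabilistic facts used in Section~\ref{sec:random}. The
arguments are standard and follow those of \cite{bjq}.

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Let $x^{(1)},x^{(2)},\dots$ be independent with law $\mu$. Each non-empty
member of a countable base has positive measure, so almost surely it contains
some $x^{(n)}$. This gives density. For $m\ne n$ and $i\in I$, conditioning
on $x^{(m)}$ and using non-alignment shows that the event
$x^{(n)}_i\in x^{(m)}_i+\Z$ has probability $0$. There are countably many
such events, so $V$ is almost surely i.d.f.

Now let $\mu$ be of product type, and fix $k$. For each $i$, the numbers
$x^{(1)}_i,\dots,x^{(k)}_i$ are independent, identically distributed and
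almost surely distinct, so each of their orderings has probability $1/k!$.
The orderings for different $i$ are independent. Almost surely, then, for
every $k$ each ordering occurs for infinitely many $i$. This gives the
i.o.p., since an order on a finite subset of $V$ extends to an order on some
$\{x^{(1)},\dots,x^{(k)}\}$.
\end{proof}

To see that suitable measures exist, let $\xi_0,\xi_1,\dots$ be independent
standard normal variables, and put $x_i=2^{-i}\xi_i$ for $i\ge1$. The sum
$\sum_{i>N}|x_i|$ has mean at most $2^{-N}$, so $x\in c_0$ almost surely. The
law of $x$ is non-aligned and of product type. Given $y\in c_0$ and $r>0$,
choose $N$ with $2^{-N}<r$ and $|y_i|<r$ for all $i>N$. The events
\[
\max_{i\le N}|x_i-y_i|<r\qquad\text{and}\qquad\sum_{i>N}|x_i|<r
\]
are independent and have positive probability, the second by Markov's
inequality. Together they imply $\|x-y\|<2r$, so the law is fully supported
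on $c_0$.

For $c$, take the sequence $(x_i+\xi_0)_{i\ge1}$. Its terms and its limit are
non-degenerate normal variables, so its law is non-aligned. This law is the
image of a fully supported measure on $c_0\times\R$ under a continuous map
onto $c$, and so it is fully supported.

\end{document}
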